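\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{babel}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dx}{\frac{\partial}{\partial x}}
\newcommand{\dy}{\frac{\partial}{\partial y}}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of the Camacho--Rosas theorem]
{A short proof of the Camacho--Rosas theorem on invariant sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Camacho and Rosas proved that a closed invariant set accumulating at a
singularity of a holomorphic foliation, on a normal surface whose resolution
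graph is a tree, contains a separatrix or a nodal separator. We give a short
proof. The index formula is applied only to the exceptional curves that lie in
the strict transform of the set, and saddle-nodes are treated by an elementary
estimate.
\end{abstract}

\maketitle

Let $V$ be a normal complex surface and let $\F$ be a holomorphic foliation by
curves on $V$, singular at a point $p$. The surface may or may not be smooth at
$p$. Since our problem is local, we take $V$ and $\F$ to be regular at all
other points. A set is \emph{invariant} if it contains every leaf that it
meets, and a \emph{separatrix} at $p$ is an invariant germ at $p$ of
irreducible analytic curve.

On a smooth surface a foliation is locally generated by a vector field with
isolated zeros. Such a zero is \emph{reduced} if the eigenvalues of the linear
part can be written as $\alpha\neq0$ and $\lambda\alpha$ with
$\lambda\notin\mathbb{Q}_{>0}$. It is then called a \emph{saddle-node} if
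$\lambda=0$ and a \emph{node} if $\lambda>0$. By Poincar\'e's theorem a node is
generated by $x\dx+\lambda y\dy$ in some coordinates. Its \emph{nodal
separators} \cite{MM} are the sets $\{|y|=c|x|^{\lambda}\}$, $c>0$, intersected
with an open ball about the origin.

We denote by $\pi:M\to V$ the minimal resolution of $\F$. Thus $M$ is smooth,
$\pi$ is proper and is an isomorphism outside $D=\pi^{-1}(p)$, and the lifted
foliation has only reduced singularities. Unless $\pi$ is the identity, $D$ is
a union of smooth compact curves with normal crossings, the \emph{components}
of $D$.\footnote{If $\pi$ is the identity we agree that $D=\{p\}$ has no
components.} The \emph{resolution graph} has a vertex for each component and an
edge for each crossing. Throughout the paper this graph is supposed to be a
tree, which is automatic when $V$ is smooth. A \emph{nodal separator at $p$} is
the image under $\pi$ of a nodal separator of a node in $D$. Our aim is a short
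proof of the following theorem of Camacho and Rosas \cite[Theorem 1]{CR}.

\begin{thm}\label{main}
If $p$ is a non-isolated point of a closed invariant set $\I\subset V$, then
some separatrix or some nodal separator at $p$ is contained in $\I$.
\end{thm}

The foliation is \emph{non-dicritical} if all components of $D$ are invariant.
A \emph{representative} of a separatrix is an injectively parametrized
holomorphic disc, immersed away from $p$, having the separatrix as its germ at
$p$. From Theorem \ref{main} we obtain at once the second theorem of \cite{CR},
which for generalized curves goes back to Mar\'in and Mattei \cite{MM2}.

\begin{thm}\label{saturation}
Assume that $\F$ is non-dicritical and that $D$ contains no node. For every
separatrix at $p$ choose a representative and a complex disc crossing it
transversely at a point other than $p$. Then the leaves that meet these discs
cover a punctured neighborhood of $p$.
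\end{thm}

\begin{rem}
In \cite{CR} the hypothesis of Theorem \ref{main} is written
$p\in\I\neq\{p\}$. It has to be understood for germs at $p$, as we have done:
the set $\{0\}\cup\{xy=1\}\subset\C^2$ is closed and invariant by $x\dx-y\dy$.
\end{rem}

The only earlier proof of Theorem \ref{main} known to us is the original one,
which is quoted for instance in \cite{FMR} and \cite{MMS}. It starts from an
inequality for Camacho--Sad indices, proved by induction along the tree by
means of a proposition of \cite{Camacho}. The components of $D$ are then
ordered, and each invariant one is joined to a separatrix by an
``approximation chain''. Leaves are followed along these chains, passing the
saddle-nodes with the help of the sectorial normalization theorem of Hukuhara,
Kimura and Matuda \cite{HKM}. This gives a detailed form of Theorem
\ref{saturation}, from which Theorem \ref{main} is deduced.

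We keep the index inequality (Proposition \ref{index}), but apply it just once,
to the invariant components of $D$ that lie in the strict transform of $\I$.
It singles out one point, and there we find the separatrix. No ordering, chains
or saturated neighborhoods are needed. The local analysis away from nodes
is a single statement (Proposition \ref{local}), proved for saddles, hyperbolic
points and saddle-nodes together and without sectorial normalization. Both
propositions are proved in full. Apart from the resolution and the
linearization of nodes, which enter the statement of the theorem, we quote only
the three classical facts listed at the start of Section \ref{sec:index}.
Section \ref{sec:strong}, which is not needed for Theorems \ref{main} and
\ref{saturation}, recovers the finer alternative of \cite[\S3.2]{CR}.

\section{Indices along the exceptional divisor}\label{sec:index}

If a smooth invariant curve $C$ passes through a singularity, its tangent line
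is an eigendirection of the linear part of a generator. We call the
corresponding eigenvalue the \emph{eigenvalue along $C$}. The facts we quote
are these.

\begin{enumerate}
\item[(A)] (Briot--Bouquet \cite{BB}; see also \cite[Chapter 1]{Brunella}.)
At a reduced singularity, each nonzero eigenvalue is the eigenvalue along some
smooth invariant curve.
\item[(B)] (Camacho--Sad \cite{CS}.) Let $C=\{y=0\}$ be invariant, let
$a\dx+yb\dy$ be a generator near $q=(0,0)$, and put
\[
\CS(C,q)=\operatorname{Res}_{x=0}\frac{b(x,0)}{a(x,0)}\,dx .
\]
This index does not depend on the choices made. For a smooth compact invariant
curve $P$ we have $\sum_{q\in P}\CS(P,q)=P\cdot P$.
\item[(C)] (See \cite{Mumford}.) The intersection matrix of the components of
$D$ is negative definite.
\end{enumerate}
By its definition the index vanishes at regular points. At a singular point,
if $\alpha$ is the eigenvalue along $C$ and $\beta$ is the other eigenvalue,
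the definition gives
\begin{equation}\label{ratio}
\CS(C,q)=\beta/\alpha\qquad\text{whenever }\alpha\neq0 .
\end{equation}

\begin{prop}\label{index}
Let $P_1,\dots,P_n$, $n\geq1$, be distinct invariant components of $D$. Then
some $P_i$ has a point $q$, lying on no other $P_j$, with $\re\CS(P_i,q)<0$.
\end{prop}

This is \cite[Theorem 4]{CR}, a refinement of the result behind the separatrix
theorems of \cite{CS} and \cite{Camacho}. The idea of proving such statements
by linear algebra on the intersection matrix is due to Sebastiani
\cite{Sebastiani} and Toma \cite{Toma}; see also \cite[Chapter 3]{Brunella}.
What follows is a variant of their argument.

\subsection{Proof of Proposition \ref{index}}

For $i\neq j$ let $c_{ij}$ be the index of $P_i$ at the point $P_i\cap P_j$,
with $c_{ij}=0$ if the curves are disjoint. A crossing of invariant curves is a
singularity, and at least one of its eigenvalues is nonzero. By \eqref{ratio},
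$c_{ij}c_{ji}$ equals $1$ if both are nonzero and $0$ otherwise. Let $s_i$ be
the sum of the indices of $P_i$ at the points lying on no other $P_j$. Define
$n\times n$ matrices $A$ and $B$ by
\[
A_{ii}=B_{ii}=P_i\cdot P_i-s_i,\qquad
A_{ij}=-c_{ij},\quad B_{ij}=c_{ij}c_{ji}\quad(i\neq j).
\]
By (B) every row of $A$ has sum zero, so $\det A=0$.

Expand $\det A$ and $\det B$ as sums over permutations. Since the resolution
graph has no cycles, a permutation with a cycle of length at least three
contributes zero to both. The remaining terms involve only the diagonal entries
and the products $A_{ij}A_{ji}=c_{ij}c_{ji}=B_{ij}B_{ji}$. Hence
$\det B=\det A=0$, and $Bv=0$ for some nonzero $v\in\C^n$. As
$0\leq B_{ij}\leq P_i\cdot P_j$ for $i\neq j$,
\[
0=\re\sum_{i,j}B_{ij}\bar v_iv_j
\leq\sum_{i,j}(P_i\cdot P_j)|v_i||v_j|-\sum_i|v_i|^2\re s_i .
\]
The first sum on the right is negative by (C). So $\re s_i<0$ for some $i$, and
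one of the terms of $s_i$ has negative real part. \qed

\section{Invariant sets near a reduced singularity}\label{sec:local}

In this section $q$ is a reduced singularity that is not a node, and $S$ is a
smooth invariant curve through $q$ along which the eigenvalue is nonzero.

\begin{prop}\label{local}
Let $X$ be a closed invariant subset of a neighborhood of $q$, having $q$ as a
non-isolated point. Then, as germs at $q$, either $X$ contains $S$ or $X$ is a
smooth curve.
\end{prop}

The behavior of the leaves expressed here is well known; compare
\cite[Lemmas 14 and 15]{CR}. The point of the proof is that a closed invariant
set which avoids $S$ is trapped in a bidisc, so that the usual estimate for the
uniqueness of a stable manifold applies to it. We work in the following
coordinates, which for a saddle-node are a weak version of those of Dulac
\cite{Dulac}.

\begin{lem}\label{coordinates}
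There are coordinates centered at $q$ in which $S=\{x=0\}$ and the foliation is
generated by
\[
\mu x^{k+1}\dx+f(x,y)\dy,\qquad k\geq0,\quad \re\mu<0<\re f_y(0,0),
\]
with $\mu=-1$ if $k\geq1$.
\end{lem}

\begin{proof}
Let $Z$ be a generator with eigenvalue $1$ along $S$. In coordinates with
$S=\{x=0\}$ we can write $Z=x^{k+1}a\dx+b\dy$, where $k\geq0$ and
$b(0,y)=y+O(y^2)$. The integer $k+1$ is at most the multiplicity
$\dim\C\{x,y\}/(x^{k+1}a,b)$ of the isolated zero of $Z$, so we may choose the
coordinates and this expression with $k$ maximal. If $a(0,0)=0$, then
$a(0,y)/b(0,y)$ has a holomorphic primitive $h(y)$, and the new coordinate
$u=xe^{-x^kh(y)}$ satisfies
\[
Zu=ux^k\,(a-h'b-kx^kha).
\]
The last factor vanishes on $S$, so $u^{k+2}$ divides $Zu$, against the
maximality of $k$. Thus $\mu=a(0,0)\neq0$, and
$(\mu/a)Z=\mu x^{k+1}\dx+f\dy$ with $f_y(0,0)=1$.

If $k\geq1$, rescale $x$ to make $\mu=-1$. If $k=0$, the eigenvalues are $\mu$
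and $1$, so $\mu\notin[0,\infty)$, and we multiply the vector field by a
constant $c$ with $\re(c\mu)<0<\re c$.
\end{proof}

\subsection{Proof of Proposition \ref{local}}

Take the coordinates of Lemma \ref{coordinates} and small $\varepsilon,\eta>0$
such that $\re f_y\geq\eta$ for $|x|,|y|\leq\varepsilon$. Averaging $f_y$ over
a segment we get, in this bidisc,
\begin{equation}\label{expansion}
\re\frac{f(x,y_1)-f(x,y_2)}{y_1-y_2}\geq\eta\qquad(y_1\neq y_2).
\end{equation}
Suppose that $X$ does not contain the germ of $S$. The punctured disc
$S^*=\{x=0,\ 0<|y|\leq\varepsilon\}$ lies in one leaf, so it is disjoint from
$X$. Since $X$ is closed, there is $\delta\in(0,\varepsilon)$ such that $X$ is
also disjoint from $\{|x|<\delta,\ |y|=\varepsilon\}$. For $x$ in
$\Delta^*=\{0<|x|<\delta\}$ consider the fiber
\[
X_x=\{y:\ |y|<\varepsilon,\ (x,y)\in X\}.
\]
Over $\Delta^*$ the leaves are given by the nonsingular equation
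$dy/dx=f/(\mu x^{k+1})$. A solution with initial value in $X_x$ stays in $X$,
so it never reaches $|y|=\varepsilon$ and can be continued along every path in
$\Delta^*$. This gives bijections between any two fibers. They are nonempty
because $q$ is not isolated in $X$.

Fix a real $x_0\in(0,\delta)$. The solution of $\dot x=\mu x^{k+1}$ starting at
$x_0$ is $x(t)=x_0e^{\mu t}$ if $k=0$ and $x(t)=x_0(1+kx_0^kt)^{-1/k}$ if
$k\geq1$. It stays in $\Delta^*$ for all real $t\geq0$. Continuing two points
of $X_{x_0}$ along this path, we obtain bounded solutions $y_1,y_2$ of
$\dot y=f(x(t),y)$ on $[0,\infty)$. By \eqref{expansion},
\[
\frac{d}{dt}|y_1-y_2|^2\geq2\eta\,|y_1-y_2|^2,
\]
so boundedness forces $y_1(0)=y_2(0)$.

Hence every fiber $X_x$ is a single point $g(x)$. The function $g$ is bounded,
and it is holomorphic because it agrees locally with a solution of the
differential equation. It therefore extends holomorphically to $0$, and
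$g(0)=0$ since $X$ is closed and misses $S^*$. Thus $X$ is the graph of $g$
near $q$. \qed

\section{Proofs of Theorems \ref{main} and \ref{saturation}}

\subsection{Proof of Theorem \ref{main}}\label{sec:main}

Let $X\subset M$ be the closure of $\pi^{-1}(\I\setminus\{p\})$. Then
$X\setminus D$ is dense in $X$. Since $\pi$ is proper and $p$ is not isolated
in $\I$, the set $X$ meets $D$, and $\pi(X)=\I$. Moreover $X$ is invariant.
Indeed, in a flow box, a plaque through a point of $X\setminus D$ meets $D$ in
a discrete set, which does not disconnect it, so the plaque lies in $X$. By
passing to the limit, so does the plaque through any point of $X$.

Let $E$ be the union of the invariant components of $D$ contained in $X$. We
observe the following.
\begin{enumerate}
\item[$(*)$] \emph{If a germ $C$ of smooth invariant curve at a point of $D$
lies in $X$ but not in $E$, then $\pi(C)$ is a separatrix contained in $\I$.}
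\end{enumerate}
We only have to see that $C\not\subset D$. A component $P$ containing $C$ would
be invariant, and $P$ minus the singularities would be a leaf meeting $X$. This
would give $P\subset X$ and so $C\subset E$.

\smallskip
\emph{Case 1: $E\neq\emptyset$.} Proposition \ref{index}, applied to the
components of $E$, gives one of them, $P$, and a point $q\in P$ such that $E=P$
near $q$ and $\re\CS(P,q)<0$. In particular $q$ is singular. Let $\alpha$ be
the eigenvalue along $P$ and $\beta$ the other one. Either $\alpha=0$ and $q$
is a saddle-node, or $\re(\beta/\alpha)<0$ by \eqref{ratio}. In both cases
$\beta\neq0$ and $q$ is not a node. Let $S$ be the invariant curve that (A)
attaches to $\beta$; it is transverse to $P$. The germ of $X$ at $q$ is not a
smooth curve, because it contains $P$ and $X\setminus D$ accumulates at $q$.
Proposition \ref{local} gives $S\subset X$, and by $(*)$ the curve $\pi(S)$ is
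a separatrix contained in $\I$.

\smallskip
\emph{Case 2: $E=\emptyset$.} Take any $q\in X\cap D$. By $(*)$ it is enough to
find in $X$ a smooth invariant curve through $q$ or a nodal separator. If $q$
is regular, take the plaque through $q$. If $q$ is singular and not a node, (A)
and Proposition \ref{local} provide the curve. If $q$ is a node, choose
$(x_0,y_0)\in X\setminus\{q\}$ in a ball of linearizing coordinates. Then $X$
contains the points
\begin{equation}\label{orbit}
(x_0e^{t},\,y_0e^{\lambda t}),\qquad \re t\leq0 .
\end{equation}
If $x_0y_0=0$, they fill a punctured disc in a coordinate axis. Otherwise,
because $\lambda$ is irrational, they are dense in
$\{|y|=c|x|^\lambda,\ |x|\leq|x_0|\}$, where $c=|y_0||x_0|^{-\lambda}$, and $X$
contains a nodal separator. \qed

\subsection{Proof of Theorem \ref{saturation}}

Shrink the discs so that they are everywhere transverse to $\F$. The union
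$\Omega$ of the leaves that meet them is then open, and it contains each of the
representatives with $p$ removed. So $V\setminus\Omega$ is a closed invariant
set which contains $p$ and no separatrix. There are no nodal separators at $p$,
hence $p$ is isolated in $V\setminus\Omega$ by Theorem \ref{main}. \qed

\section{Invariant sets without strong separatrices}\label{sec:strong}

Suppose that $\pi$ is not the identity. As in \cite{CR}, it is understood that
in the resolution the non-invariant components of $D$ are pairwise disjoint,
free of singularities and transverse to the foliation. Camacho and Rosas call a
separatrix \emph{strong} if its strict transform passes through a singularity
whose ratio of eigenvalues has negative real part, or through a saddle-node in
the direction of the nonzero eigenvalue. The separatrix found in Case 1 is of
this kind. This leads to their more precise form of Theorem \ref{main}.

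\begin{thm}
If the set $\I$ of Theorem \ref{main} contains no strong separatrix, then its
intersection with some neighborhood of $p$ is a union of nodal separators and
representatives of separatrices.
\end{thm}

\begin{proof}
We keep the notation of \S\ref{sec:main}. Case 1 is excluded, so $E=\emptyset$.
We claim that, in a suitable open neighborhood of any $q\in X\cap D$, the set
$X$ is a union of nodal separators and of smooth invariant discs meeting $D$
exactly once.

If $q$ is regular, it lies on no invariant component, since $E=\emptyset$. So
$D$ is transverse to the foliation at $q$, and a small flow box will do. If $q$
is a node, take a small linearizing ball and use \eqref{orbit}, now for all $t$
for which the point lies in the ball. Any other singular point $q$ lies on an
invariant component $P$. Put $S=P$ if the eigenvalue along $P$ is nonzero;
otherwise $q$ is a saddle-node and we let $S$ be the curve given by (A). The
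germ of $S$ is not contained in $X$: in the first case because $E=\emptyset$,
and in the second because $(*)$ would give a strong separatrix in $\I$. By
Proposition \ref{local}, $X$ is a smooth curve near $q$, and this curve is not
contained in $D$. The claim is proved.

Let $W$ be the union of these neighborhoods. As $\pi$ is proper,
$U=V\setminus\pi(X\setminus W)$ is an open neighborhood of $p$, and
$\I\cap U=\pi(X\cap W)$ has the required form.
\end{proof}

\end{document}
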